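\documentclass[12pt]{amsart}
\usepackage{amssymb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Cok}{Cok}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Ind}{Ind}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\XX}{\mathbb X}
\newcommand{\NN}{\overline{\mathbb N}}
\renewcommand{\qedsymbol}{\checkmark}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
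\newtheorem*{definition}{Definition}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\Large Subgroups of $p^6$-Bounded Abelian Groups}
\medskip\centerline{\Large and a Theorem by W.~Baur}
\bigskip\medskip

\centerline{\parbox{11cm}{\footnotesize
{\it Abstract.}
Baur proved in 1976 that the first order theory of $p^9$-bounded abelian groups with a distinguished subgroup is undecidable. We locate the exact border: For $p^n$-bounded groups the theory is decidable if and only if $n\leq 6$, and the same holds for the theory of the finite groups with a subgroup. In the critical case $n=6$ we classify all subgroup embeddings, of any cardinality, up to elementary equivalence. The results hold over every finite commutative uniserial ring, and the classification depends only on the residue field.}}

\section{Introduction.}

Let $\Lambda$ be a finite commutative uniserial ring of length $n$, with radical generator $t$ and residue field $k$. The main examples are $\mathbb Z/p^n$ and $k[x]/x^n$. A {\it pair} $M=(A\subset B)$ consists of a $\Lambda$-module $B$, of any cardinality, and a submodule $A$. The finite pairs form the category $\cS(\Lambda)$. In the language of \cite{source} they are the submodule representations of the one point poset, and it is asked there to what extent such categories depend on the base ring.

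The classification of the finite pairs is Birkhoff's problem \cite{birkhoff}. There are finitely many indecomposables for $n\leq5$, and the problem is wild for $n\geq7$ \cite{rs-wild}. The case $n=6$ was solved by Ringel and Schmidmeier \cite{rs-inv} for $k[x]/x^6$, and Schlegel \cite{schlegel} has recently reduced all other rings of length $6$ to this one.

Two questions remain. What can be said about the infinite pairs, which for $n=6$ need not be direct sums of finite ones? And is there a procedure which tells whether a given statement holds for all pairs, or for all finite pairs? By a statement we mean a first order sentence in the language of $\Lambda$-modules with a predicate for $A$. The {\it theory} of a class of pairs is the set of sentences true in all its members. Two pairs are {\it elementarily equivalent,} $M\equiv M'$, if they satisfy the same sentences.

\begin{theorem}\label{main}
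The following are equivalent for a finite commutative uniserial ring $\Lambda$ of length $n$.
\begin{enumerate}
\item The theory of all pairs over $\Lambda$ is decidable.
\item The theory of the finite pairs over $\Lambda$ is decidable.
\item $n\leq 6$.
\end{enumerate}
\end{theorem}

The proof rests on a classification of all pairs in the critical case. Multiplicities are taken in $\NN=\{0,1,2,\ldots,\infty\}$.

\begin{theorem}\label{class}
Let $n=6$. There is a list of countable pairs, called {\em basic,} which consists of the finite indecomposable pairs, a Pr\"ufer pair and an adic pair for each object on the mouth of a tube in the stable Auslander-Reiten quiver of $\cS(k[x]/x^6)$, and one pair for each point of a circle. It has the following properties.
\begin{enumerate}
\item Every pair $M$ is elementarily equivalent to a direct sum of basic pairs.
\item The multiplicity of a basic pair $N$ in this sum is determined by $M$, unless $M\oplus N\equiv M$.
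\item The lists for two rings with the same residue field can be matched in such a way that the same direct sums are elementarily equivalent.
\end{enumerate}
\end{theorem}

If we assign the multiplicity $\infty$ to $N$ whenever $M\oplus N\equiv M$, then the multiplicities form a complete set of elementary invariants.

\smallskip
{\it Groups with a subgroup.}
Szmielew \cite{szmielew} classified abelian groups up to elementary equivalence and deduced that their theory is decidable. Baur \cite{baur} showed that decidability is lost when a subgroup is added, even for $p^9$-bounded groups. Prest's conjecture that decidability corresponds to tameness \cite[Chapter 17]{prest} suggests that $p^6$ is the last decidable exponent. Theorem~\ref{main} confirms this, and Theorem~\ref{class} is the counterpart of Szmielew's classification. A bounded pair is the product of its finitely many primary parts, so the Feferman-Vaught theorem gives:

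\begin{corollary}
Let $e\geq1$. The theory of $e$-bounded abelian groups with a subgroup is decidable if and only if $e$ is not divisible by the seventh power of a prime.
\end{corollary}

{\it Related results.}
The closest earlier result is Gregory's theorem \cite{gregory} that a tubular algebra over a recursive algebraically closed field has a decidable theory of modules. We take from her paper the use of Presburger arithmetic. Her proof builds on the work of Harland and Prest \cite{hp} on modules of irrational slope, which is also the model for Lemma~\ref{infinite}. Slopes of infinite dimensional modules are due to Reiten and Ringel \cite{rr}, and the Pr\"ufer, adic and generic modules of rational slope are treated in \cite{ahk}.

These results do not apply to pairs directly. Over a finite field a sentence can count, so we need the exact orders of definable subquotients and not only their vanishing. Also, the tubular structure is present only in a covering of $\cS(k[x]/x^6)$, and the theorems in \cite{rs-inv} and \cite{schlegel} which lead to this covering concern finite pairs. The negative part of Theorem~\ref{main} is not new in substance. It comes from the construction in \cite{rs-wild} and is included for completeness.

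\smallskip
{\it Outline of the sections.}
In Section~\ref{sec-profiles} we encode the theory of a pair by a numerical function, its profile. In Section~\ref{sec-tubular} we determine all profiles of a derived category of tubular type. We carry the result over to pairs in Section~\ref{sec-pairs}, which proves Theorem~\ref{class}. The decision procedure is given in Section~\ref{sec-decide}, and Section~\ref{sec-seven} deals with $n\geq7$.

\smallskip
{\it Notation.}
For a set $\cD$ of objects in a category $\cC$, we write $\cC/\langle\cD\rangle$ for the quotient by the maps which factor through finite sums of objects in $\cD$. Dimensions are taken over $k$. For the model theory of modules we refer to \cite{prest}.

\section{Profiles.}\label{sec-profiles}

We describe elementary equivalence in terms of the category of finite objects, and show that finitely many indecomposables can be removed at no cost.

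Let $\cC$ be a $\Lambda$-linear Krull-Remak-Schmidt category with finite homomorphism groups and countably many isomorphism classes. We assume that each morphism has a weak cokernel and each indecomposable object has a left almost split map. This holds for $\cS(\Lambda)$, see \cite{as,source}. The functors
$$F_f=\Cok\big(\Hom(Y,-)\to\Hom(X,-)\big),\qquad f:X\to Y,$$
form an abelian category $\cA(\cC)$ in which exactness is tested pointwise. It is closed under finitely generated subfunctors and contains the simple functors $Q_D=\Hom(D,-)/\rad(D,-)$, for $D$ indecomposable.

\begin{definition}
A {\it limit} in $\cC$ is a functor $H=\varinjlim\Hom(-,X_i)$ given by a sequence $X_1\to X_2\to\cdots$. Equivalently, $H$ is a flat contravariant functor with countable values. Put $F(H)=\varinjlim F(X_i)$, so that $F_f(H)=\Cok H(f)$. The {\it profile} of $H$ is the function
$$\chi_H:\cA(\cC)\to\NN,\qquad F\mapsto\text{length of }F(H).$$
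\end{definition}

Profiles are additive on short exact sequences. Any sum of profiles is a profile: As $\cA(\cC)$ has countably many isomorphism classes, a countable subsum has the same values, and we can form the direct sum. For an object $D$ we write $\chi_D$ for the profile of $\Hom(-,D)$. The limits in $\cS(\Lambda)$ are the functors $\Hom(-,M)$ where $M$ is a countable pair. For an arbitrary pair $M$, let $\chi_M(F_f)$ be the length of $\Cok\Hom(f,M)$.

\begin{proposition}[Baur, Monk]\label{bm}
Every sentence is equivalent, in all pairs $M$, to a Boolean combination of statements $\chi_M(F_f)\geq m$, and such a combination can be computed. The assignment $M\mapsto\chi_M$ is a bijection from the classes of elementarily equivalent pairs to the profiles of $\cS(\Lambda)$. It takes direct sums to sums.
\end{proposition}

\begin{proof}
Pairs form an axiomatizable class of modules over a triangular matrix ring. By \cite[Chapter 2]{prest}, each sentence is equivalent to a Boolean combination of lower bounds for the orders of groups $\varphi(M)/\psi(M)$, where $\varphi,\psi$ are positive primitive formulas. The subgroups $\varphi(M)\subset B^r$ are the images of the maps $\Hom(X,M)\to B^r=\Hom((0\subset\Lambda^r),M)$ given by $r$-tuples in finite pairs $X$. Hence the quotients $\varphi/\psi$ are the functors $F_f$, up to natural isomorphism. A suitable combination is found by enumerating formal proofs. Finally, every pair is elementarily equivalent to a countable one.
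\end{proof}

\begin{lemma}\label{split}
Let $\cD$ be a set of pairwise nonisomorphic indecomposables. Every profile has the form $\sum_{D\in\cD}m_D\chi_D+\chi'$ with $m_D\in\NN$, where $\chi'$ is a profile such that $\chi'(Q_D)=0$ for all $D\in\cD$.
\end{lemma}

\begin{proof}
Let $H$ be given by $(X_i)$. For each $D\in\cD$ choose a basis of $Q_D(H)$ over $\End D/\rad\End D$ and lift it to $H(D)$. This gives a map $u:H'\to H$ where $H'=\bigoplus\Hom(-,D)^{(m_D)}$. On a finite subsum, $u$ is represented by a map $D'\to X_i$. For all $j\geq i$ the composition $D'\to X_j$ is injective modulo the radical, and hence a split monomorphism. Thus $u$ is a direct limit of split monomorphisms between representable functors. Its cokernel $H''$ is therefore a limit, and $0\to F(H')\to F(H)\to F(H'')\to0$ is exact for all $F$. By construction, $Q_D(H'')=0$.
\end{proof}

Now let $\cD$ be finite. Every object has a left approximation by sums of objects in $\cD$. Hence $\cA(\cC/\langle\cD\rangle)$ consists of the functors in $\cA(\cC)$ which vanish on $\cD$.

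\begin{lemma}\label{remove}
Let $\cD$ be finite.
\begin{enumerate}
\item Each $F\in\cA(\cC)$ has a finite filtration in $\cA(\cC)$ such that each factor either vanishes on $\cD$ or is isomorphic to some $Q_D$, $D\in\cD$.
\item Restriction, together with the numbers $m_D=\chi(Q_D)/\chi_D(Q_D)$, gives a bijection which preserves sums,
$$\{\text{profiles of }\cC\}\longrightarrow\{\text{profiles of }\cC/\langle\cD\rangle\}\times\NN^{\cD}.$$
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A nonzero element of $F(D)$ generates a subfunctor $F'$ which maps onto $Q_D$, say with kernel $F''$. Apply induction on the length of $\bigoplus_{D\in\cD}F(D)$ to $F''$ and $F/F'$.

(2) The map is injective by (1). Any sequence in $\cC/\langle\cD\rangle$ lifts to $\cC$. By Lemma~\ref{split} we can then prescribe the numbers $m_D$ without changing the restriction.
\end{proof}

\section{Profiles in a category of tubular type.}\label{sec-tubular}

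Let $\XX$ be the weighted projective line of type $(2,3,6)$ over the finite field $k$, and let $\cT=D^b(\coh\XX)$. We show that every profile of $\cT$ is a sum of profiles from an explicit list.

Put $Z(X)=-\deg X+i\rk X$. The {\it phase} of an indecomposable sheaf $X$ is the number $\phi(X)\in(0,1]$ with $Z(X)=|Z(X)|e^{i\pi\phi(X)}$. We extend it to all indecomposables in $\cT$ by $\phi(X[1])=\phi(X)+1$. The phases form a dense subset $\Phi$ of $\mathbb R$. An object has {\it phases in} a set $J$ if all its indecomposable summands do. Let $\cP(w)$ be the category of objects with phases in $\{w\}$.

We recall the following facts from \cite{gl,lm}; for fields which are not algebraically closed see \cite[Chapter 8]{kussin}.

\begin{enumerate}
\item[(T1)] There is a Serre duality $\Hom(X,Y)\cong\Hom(Y,\tau X[1])^*$, and $\tau$ preserves phases. If $X,Y$ are indecomposable and $\Hom(X,Y)\neq0$, then $\phi(X)\leq\phi(Y)\leq\phi(X)+1$.
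\item[(T2)] The category $\cP(1)$ of sheaves of finite length is a direct sum of uniserial categories (tubes), one for each closed point of $\mathbb P^1_k$. Three rational points have tubes of rank $2,3,6$, and the others have rank $1$. The endomorphism ring of a simple sheaf is the residue field of its point.
\item[(T3)] Each $k$-linear triangle autoequivalence acts linearly on the values of $Z$, and on phases by an increasing homeomorphism of $\mathbb R$ which commutes with $w\mapsto w+1$. Any $w\in\Phi$ can be moved to $1$ in this way. (One uses the shift and the tubular mutations at the tubes of rank $6$ of slopes $0$ and $\infty$; they are defined over $k$.)
\item[(T4)] The Euler form on $K_0(\cT)\cong\mathbb Z^{10}$ satisfies $\langle v,v\rangle\geq0$. A class $v$ with $Z(v)\neq0$ is the class of an indecomposable object if and only if $\langle v,v\rangle\leq1$. The Riemann-Roch formula reads
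$$\textstyle\sum_{j=0}^5\langle\tau^jX,Y\rangle=\rk X\deg Y-\deg X\rk Y.$$
\end{enumerate}

For indecomposables $E,M$ we have $\langle\tau E,M\rangle-\langle E,M\rangle=\langle\tau E,M\rangle+\langle M,\tau E\rangle$. By the Cauchy-Schwarz inequality, this has absolute value at most $2$. So if $\phi(E)<\phi(M)<\phi(E)+1$, then
\begin{equation}\label{growth}
\dim\Hom(E,M)=\langle E,M\rangle\geq\tfrac16|Z(E)||Z(M)|\sin\pi(\phi(M)-\phi(E))-5.
\end{equation}

Each functor in $\cA(\cT)$ has the form $\im\Hom(g,-)$ for a morphism $g$. We may therefore view the profile of a limit $H$ as the function $\rho$ on morphisms given by $\rho(g)=\operatorname{rank}H(g)$.

For $w\in\mathbb R$, let $\cH^+_w$ and $\cH^-_w$ consist of the objects with phases in $(w-1,w]$ and in $[w-1,w)$, respectively. Both are hearts of t-structures. They contain $\cP(w)$ and $\cP(w-1)$, respectively, as Serre subcategories. Given $g:X\to Y$, the zeroth cohomology of $g$ in $\cH_w^\pm$ is the component of $g$ between the summands of $X$ and $Y$ which lie in this heart. Let $U_w^\pm(g)\in\cH_w^\pm$ be its image.

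Put $\gamma_w(g)=\infty$ if the component of $g$ between the summands with phases in the open interval $(w-1,w)$ is nonzero, and $\gamma_w(g)=0$ otherwise. By (T1),
$$\gamma_w(g)=0\iff U_w^+(g)\in\cP(w)\iff U_w^-(g)\in\cP(w-1).$$
For a simple object $S$ of $\cP(w)$ let $e_S=\dim\End S$. If $\gamma_w(g)=0$, we count composition factors and put
$$\pi_S(g)=e_S\,[U_w^+(g):S],\qquad\alpha_S(g)=e_S\,[U_w^-(g):S[-1]].$$
Otherwise let $\pi_S(g)=\alpha_S(g)=\infty$.

\begin{definition}
The {\it basic profiles of phase} $w$ are the profiles $\chi_M$ of the indecomposables $M\in\cP(w)$, the {\it Pr\"ufer profiles} $\pi_S$ and the {\it adic profiles} $\alpha_S$ for $S$ simple in $\cP(w)$, and $\gamma_w$.
\end{definition}

\begin{lemma}
The functions $\gamma_w$, $\pi_S$ and $\alpha_S$ are profiles.
\end{lemma}

\begin{proof}
Let $\lambda$ be an exact contravariant functor from $\cH_w^\pm$ to vector spaces. Its composition with the zeroth cohomology is a cohomological functor on $\cT$, and it sends $g$ to a map of rank $\dim\lambda(U^\pm_w(g))$. A countable elementary substructure of this functor is cohomological, hence flat, and has the same ranks in $\NN$.

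For $\gamma_w$, let $\lambda_w$ be represented by an infinite power of an injective cogenerator of $\Ind(\cH_w^+/\cP(w))$. For $\pi_S$, add to $\lambda_w$ the functor represented by the injective envelope of $S$ in $\Ind\cH_w^+$. For $\alpha_S$, do the same with $\cH_w^-$, $\cP(w-1)$ and $S[-1]$.
\end{proof}

Call a limit $H$ {\it reduced} if $Q_D(H)=0$ for all indecomposables $D$. This means that for each $i$, the map $X_i\to X_j$ lies in the radical for large $j$.

\begin{lemma}\label{infinite}
Let $E$ be indecomposable, and let $J$ be an interval whose closure lies in $(\phi(E),\phi(E)+1)$. If $H$ is a nonzero reduced limit of objects with phases in $J$, then $\dim H(E)=\infty$.
\end{lemma}

\begin{proof}
Move an element of $\Phi$ between $\sup J$ and $\phi(E)+1$ to $1$. Then $E$ and the objects $X_i$ are vector bundles. Since $\coh\XX$ is noetherian, the kernel of $X_i\to X_j$ is constant for large $j$. Replace $X_i$ by its image in such an $X_j$. This does not change $H$. The image is a quotient of $X_i$ and a subsheaf of $X_j$, so it has phases in $J$. Now all maps in the sequence are monomorphisms, and $H(E)$ is the union of the spaces $\Hom(E,X_i)$.

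Suppose that $|Z(M)|$ is bounded as $M$ runs through the indecomposable summands of the $X_i$. Since $k$ is finite, (T2) and (T3) show that only finitely many isomorphism classes occur. The radical of the endomorphism ring of their sum is nilpotent. As $H$ is reduced, $X_i\to X_j$ is zero for large $j$, so $H=0$, a contradiction. Hence $|Z(M)|$ is unbounded, and \eqref{growth} gives the claim.
\end{proof}

\begin{lemma}\label{divisible}
If $H$ is a reduced limit of objects with phases in $[w,\infty)$, then $H$ vanishes on $\cP(w-1)$.
\end{lemma}

\begin{proof}
We may assume $w=1$. Let $E\in\cP(0)$. By (T1), each element of $H(E)$ lies in the image of $H(g)$ for some $g:E\to M$ with $M\in\cP(1)$. The map $g$ is the class of an extension $0\to M\to M'\to E[1]\to0$ of sheaves of finite length.

The functor $\im\Hom(g,-)$ can be nonzero on an indecomposable $N$ only if $N$ lies in the tube of a summand of $M$. If such an $N$ is at least as long as $M'$, then each map $M\to N$ extends to $M'$. Namely, it extends to a map from $M'$ into the uniserial injective envelope of $N$, and the image lies in $N$. So $\im\Hom(g,-)$ is nonzero on only finitely many indecomposables. By Lemma~\ref{remove}\,(1) it has finite length. Since $H$ is reduced, $H(g)=0$.
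\end{proof}

\begin{theorem}\label{sum}
Every profile of $\cT$ is a sum of basic profiles.
\end{theorem}

\begin{proof}
By Lemma~\ref{split} it suffices to treat the profile $\rho$ of a reduced limit $H$, given by $(X_i)$. For an interval $J$, let $X_{i,J}$ be the summand of $X_i$ with phases in $J$. By (T1), the maps $X_i\to X_{i+1}$ are triangular with respect to phases. Their diagonal blocks make $(X_{i,J})$ a sequence, with limit $H_J$ and profile $\rho_J$.

If $J$ is the disjoint union of intervals $J'<J''$, then the split exact sequences $X_{i,J''}\to X_{i,J}\to X_{i,J'}$ are compatible with these maps. Hence $\rho_J=\rho_{J'}+\rho_{J''}$. In particular each $H_J$ is reduced. Put
$$\rho_w^+(g)=\min_{\varepsilon>0}\rho_{[w,w+\varepsilon)}(g),\qquad
\rho_w^-(g)=\min_{\varepsilon>0}\rho_{(w-\varepsilon,w)}(g).$$
Both minima are attained for all small $\varepsilon$. We claim that
\begin{equation}\label{atoms}
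\rho(g)=\sum_{w\in\mathbb R}\big(\rho_w^+(g)+\rho_w^-(g)\big).
\end{equation}
The inequality $\geq$ holds since finitely many points have disjoint neighborhoods. For the converse, (T1) gives a compact interval $J$ with $\rho(g)=\rho_J(g)$. Cover $J$ by finitely many intervals $(w-\varepsilon,w+\varepsilon)$, with distinct centers, for which both minima are attained. This proves \eqref{atoms}.

Fix $w$ and write $H_\varepsilon=H_{[w,w+\varepsilon)}$ for $\varepsilon<1$. If some $H_\varepsilon$ is zero, then $\rho_w^+=0$, so assume that none is. By (T1) and Lemma~\ref{divisible}, $H_\varepsilon$ vanishes on the indecomposables of phase at most $w-1$ or at least $w+\varepsilon$. Thus any fixed object without summands in $\cH_w^+$ is annihilated by $H_\varepsilon$ for small $\varepsilon$.

Given $g:X\to Y$, let $g_0:X_0\to Y_0$ be its component in $\cH_w^+$, with kernel $K$, image $U$ and cokernel $C$. For small $\varepsilon$, the functor $H_\varepsilon$ vanishes on $K[1]$, on $C[-1]$, and on the complements of $X_0$ and $Y_0$. Then $H_\varepsilon(Y_0)\to H_\varepsilon(U)$ is onto and $H_\varepsilon(U)\to H_\varepsilon(X_0)$ is injective, so
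$$\rho_w^+(g)=\dim H_\varepsilon(U)\qquad\text{for small }\varepsilon.$$
If $U\notin\cP(w)$, then $U$ has a summand with phase in $(w-1,w)$, and this dimension is infinite by Lemma~\ref{infinite}. On $\cP(w)$ the functor $H_\varepsilon$ is exact, as it vanishes on $\cP(w\pm1)$. So for $U\in\cP(w)$ we get $\rho_w^+(g)=\sum_S[U:S]\,\rho_w^+(1_S)$. Since $H_\varepsilon(S)$ is a vector space over $\End S$, we can write $\rho^+_w(1_S)=p_Se_S$ with $p_S\in\NN$. Altogether,
$$\textstyle\rho_w^+=\gamma_w+\sum_Sp_S\,\pi_S.$$

By (T1), the limit $H_{(w-\varepsilon,w)}$ vanishes on the indecomposables of phase at least $w$ or at most $w-1-\varepsilon$. So the same argument, with $\cH_w^-$ and $\cP(w-1)$, shows that $\rho_w^-$ is zero or of the form $\gamma_w+\sum_Sa_S\,\alpha_S$.
\end{proof}

\begin{proposition}\label{unique}
Let $\rho=\sum m_\beta\beta=\sum m'_\beta\beta$ be two decompositions into basic profiles. If $\rho+\beta\neq\rho$, then $m_\beta=m'_\beta$.
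\end{proposition}

\begin{proof}
The simple functor $Q_M$ is given by the connecting map $\tau^{-1}M[-1]\to M$ of an Auslander-Reiten triangle. Its two ends never lie in the same heart $\cH_w^\pm$. So $\chi_M$ is the only basic profile which is nonzero on $Q_M$, and this settles the case $\beta=\chi_M$.

In general there is $g:X\to Y$ with $\beta(g)\neq0$ and $\rho(g)<\infty$. If $\beta(g)=\infty$, both multiplicities are zero. Otherwise we are left with a Pr\"ufer or an adic profile. The duality $R\mathcal Hom(-,\mathcal O_\XX)$ reverses phases and exchanges these two kinds. So let $\beta=\pi_S$ with $S\in\cP(1)$.

The sheaf $U=U^+_1(g)$ has finite length and has a subsheaf $U'$ which maps onto $S$. Let $S^{(\ell)}$ be the uniserial sheaf of length $\ell$ with socle $S$. For large $\ell$, the map $U'\to S\subset S^{(\ell)}$ extends to the summand of $Y$ of phase $1$, and hence gives a map $h:Y\to S^{(\ell)}$. Sheaves are generated by line bundles, so there is a line bundle $L$ and a map $f:L\to X$ such that $g'=hgf:L\to S^{(\ell)}$ has image $S$. Shrinking $L$ at a point outside the support of $S$, we can make $\phi(L)$ as close to $0$ as we like.

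We have $\pi_S(g')=e_S$. Any other basic profile, say of phase $w$, vanishes on $g'$ once $\ell$ is large and $\phi(L)$ is small. Indeed, for $w<1$ this always holds, and for $w>1$ it holds when $\phi(L)<w-1$. For $w=1$ it holds by definition, except for $\chi_M$, where we need $\ell$ to exceed the length of $M$.

Only finitely many of the basic profiles which occur in the two sums are nonzero on $g$, and the others also vanish on $g'$. So for a suitable choice of $g'$ we have $m_\beta e_S=\rho(g')=m'_\beta e_S$.
\end{proof}

\begin{example}[Closed sets of phases]
Let $a<b<a+1$ be in $\Phi$. By (T4) there is a nonzero map $g$ from an indecomposable of phase $a$ to one of phase $b$. Then $\gamma_w(g)=\infty$ exactly if $b<w<a+1$. Hence the profile $\sum_{w\in W}\gamma_w$ determines the closure of $W\subset\mathbb R$.
\end{example}

\section{The classification of pairs.}\label{sec-pairs}

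We pass from $\cT$ to $\cS(k[x]/x^6)$ and from there to an arbitrary ring of length $6$. Two known results about finite pairs are needed.

\begin{theorem}[{Schlegel \cite[Theorem A]{schlegel}}]\label{sch}
For $n\leq6$, the category $\cS(\Lambda)/\langle\cS(\Lambda/t^{n-1})\rangle$ is equivalent to the category of finite dimensional torsionless modules over a finite dimensional $k$-algebra $R$ which depends only on $k$ and $n$.
\end{theorem}

Let $n=6$ and $\Delta=k[x]/x^6$. Denote by $\cD_\Lambda$ the set of indecomposable finite pairs annihilated by $t^5$. Theorem~\ref{sch} for the lengths $1,\ldots,5$ gives a bijection between $\cD_\Lambda$ and the finite set $\cD_\Delta$ which preserves $\End D/\rad\End D$. For length $6$ it gives an equivalence $\cS(\Lambda)/\langle\cD_\Lambda\rangle\simeq\cS(\Delta)/\langle\cD_\Delta\rangle$. Let $\cU$ be the quotient of $\cS(\Delta)$ by the two projective-injective pairs $(0\subset\Delta)$ and $(\Delta\subset\Delta)$. By Lemma~\ref{remove} we obtain bijections
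\begin{equation}\label{chain}
\{\text{profiles of }\cS(\Lambda)\}\cong\{\text{profiles of }\cS(\Delta)\}\cong\{\text{profiles of }\cU\}\times\NN^2.
\end{equation}
They preserve sums, and they match the profiles of indecomposable objects if the two unit vectors of $\NN^2$ are counted among these.

\begin{theorem}[{\cite[Section 2]{rs-inv}, \cite{klm}}]\label{graded}
Every finite pair over $\Delta$ admits a $\mathbb Z$-grading with $x$ in degree $1$. The stable category of finite graded pairs is triangle equivalent to $\cT$.
\end{theorem}

It is enough to know the second assertion over $\bar k$. Over any field, the stable category is the derived category of the incidence algebra of the $2\times5$ grid \cite{chen}. The corresponding tilting complex on $\XX_{\bar k}$ has exceptional summands. These arise from line bundles by mutations and shifts \cite{meltzer}, so they are defined over $k$. After rescaling the arrows, their endomorphism ring over $k$ is again the incidence algebra of the grid.

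We identify $\cT$ with this stable category. A graded pair has a projective resolution of length one over the ring of triangular matrices over $k[x]$, and hence a $2$-periodic resolution modulo $x^6$. So the shift of degrees $\sigma$, taken in the appropriate direction, satisfies $\sigma^6X\cong X[2]$. By (T3) it acts on $\mathbb R$, and $\sigma(w)>w$ for all $w$. Thus $\mathbb R/\sigma$ is a circle. By Theorem~\ref{graded} we may regard $\cU$ as the category with the same objects as $\cT$ and with
$$\Hom_\cU(X,Y)=\bigoplus_{j\in\mathbb Z}\Hom_\cT(X,\sigma^jY).$$

For a functor $G$ on $\cT$ define the functor $\bar G$ on $\cU$ by $\bar G(M)=\bigoplus_jG(\sigma^jM)$. This construction is exact and takes $\Hom_\cT(X,-)$ to $\Hom_\cU(X,-)$, so it maps $\cA(\cT)$ to $\cA(\cU)$. For module categories it is studied in \cite{pastuszak}. The next lemma shows that inhomogeneous morphisms give no new invariants.

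\begin{lemma}\label{narrow}
Each $F\in\cA(\cU)$ has a finite filtration with factors of the form $\bar G$, where $G\in\cA(\cT)$.
\end{lemma}

\begin{proof}
Call $G\in\cA(\cT)$ {\it narrow} if it is nonzero on at most one indecomposable in each $\sigma$-orbit. Let $G$ be narrow and let $F'$ be a subfunctor of $\bar G$. Then $G'(M)=F'(M)\cap G(M)$ defines a subfunctor of $G$. For $M$ indecomposable, $\bar G(M)$ has at most one nonzero summand, so $F'=\bar G'$. If $F'$ is finitely generated, we may take its generators in spaces $G'(M)$ with $M$ indecomposable, and then they generate $G'$. Hence each quotient of $\bar G$ in $\cA(\cU)$ has the form $\overline{G/G'}$ with $G/G'\in\cA(\cT)$.

Since $F$ is a quotient of a representable functor, it remains to filter $\Hom_\cT(X,-)$ with narrow factors, for $X$ indecomposable. The function $\sigma(w)-w$ is continuous, periodic and positive, so it exceeds some $2\delta>0$. Choose elements
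$$\phi(X)=b_0<b_1<\cdots<b_{r+1}=\phi(X)+1$$
of $\Phi$ with $b_{i+1}-b_i<\delta$. For $1\leq i\leq r$ there is a triangle
$$W_i\longrightarrow X\xrightarrow{u_i}Y_i\longrightarrow W_i[1]$$
with $Y_i\in\cP(b_i)$ and $W_i$ indecomposable of phase less than $b_{i+1}-1$. To see this, move $b_i$ to $1$, so that $X$ becomes a vector bundle. Take the subsheaf $W_i=X(-m\vec c\,)$, where $\vec c$ is the canonical element of the Picard group. The quotient has finite length, and $\phi(W_i)$ tends to $0$ as $m$ grows.

Let $G_i=\im\Hom(u_i,-)$, and put $G_0=\Hom(X,-)$ and $G_{r+1}=0$. By (T1), for $i\leq r$ the functor $G_i$ vanishes in phases below $b_i$ and agrees with $G_0$ in phases at least $b_{i+1}$. In particular, $G_{i+1}\subset G_i$. The factor $G_i/G_{i+1}$ is supported in $[b_i,b_{i+2}]$ for $i<r$, and in $[b_r,b_{r+1}]$ for $i=r$. So it is narrow.
\end{proof}

A sequence in $\cT$ with profile $\rho$ can also be read in $\cU$. There it has a profile $\bar\rho$ which satisfies
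\begin{equation}\label{push}
\bar\rho(\bar G)=\sum_{j\in\mathbb Z}\rho(\sigma^jg)\qquad\text{for }G=\im\Hom(g,-).
\end{equation}
By Lemma~\ref{narrow}, $\bar\rho$ depends only on $\rho$, and $\rho\mapsto\bar\rho$ preserves sums.

\begin{proposition}\label{dense}
Every profile of $\cU$ has the form $\bar\rho$.
\end{proposition}

\begin{proof}
Let $(X_i)$ be a sequence in $\cU$. Up to isomorphism in $\cU$, each $X_i$ has phases in $I=[1,\sigma(1))$. By (T1), the map $X_i\to X_{i+1}$ then has components $X_i\to\sigma^jX_{i+1}$ only for $j\geq0$. Let $\rho$ be the profile of the sequence in $\cT$ formed by the components with $j=0$.

For $G\in\cA(\cT)$, the sum $\bar G(X_i)=\bigoplus_jG(\sigma^jX_i)$ has nonzero terms only in a finite range of $j$ which does not depend on $i$. The maps between these sums are triangular, and their diagonal blocks are induced by the components of degree zero. Direct limits are exact, so $\varinjlim\bar G(X_i)$ has length $\bar\rho(\bar G)$. Now use Lemma~\ref{narrow}.
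\end{proof}

\begin{proof}[Proof of Theorem~\ref{class}]
The shift $\sigma$ permutes the basic profiles $\beta$ of $\cT$ freely, and $\bar\beta$ depends only on the orbit of $\beta$. For each orbit, and for each unit vector in $\NN^2$, choose a countable pair with the corresponding profile under \eqref{chain}. These are the basic pairs. The unit vectors and the orbits of the $\chi_M$ give the finite indecomposable pairs. The orbits of the simple objects $S$ are the objects on the mouths of the tubes of $\cU$, and the orbits of the $\gamma_w$ are the points of $\mathbb R/\sigma$.

Assertion (1) follows from Proposition~\ref{bm}, Proposition~\ref{dense} and Theorem~\ref{sum}. Assertion (3) holds since the right hand side of \eqref{chain} depends only on $k$.

For (2), the coordinates in $\NN^2$ are unique. Suppose that $\bar\beta$ has different multiplicities in two decompositions of a profile $\chi$ of $\cU$. By \eqref{push}, the profile $G\mapsto\chi(\bar G)$ of $\cT$ has two decompositions which differ at every member of the orbit of $\beta$. By Proposition~\ref{unique}, $\chi(\bar G)=\infty$ whenever $\bar\beta(\bar G)\neq0$. Lemma~\ref{narrow} gives $\chi+\bar\beta=\chi$.
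\end{proof}

\section{The decision procedure.}\label{sec-decide}

We prove that (3) implies (1) and (2) in Theorem~\ref{main}. The ring $\Lambda$ is fixed, so finitely many data may be built into the algorithm.

By Proposition~\ref{bm}, from a sentence we can compute functors $F_1,\ldots,F_r$ and a number $m$ such that the truth of the sentence in $M$ is a known function of
$$v(M)=\big(\min\{\chi_M(F_l),m\}\big)_{1\leq l\leq r}\in\{0,\ldots,m\}^r.$$
The vector of a direct sum is the truncated sum of the vectors of finitely many summands. So it suffices to compute the set of vectors $v(N)$ for the finite indecomposable pairs $N$, and the set of vectors for the other basic pairs.

For $n\leq5$ there are finitely many indecomposables in $\cS(\Lambda)$. By Lemma~\ref{remove} every profile is a sum of their profiles, and we are done. Let $n=6$.

\begin{lemma}\label{compute}
For objects and morphisms of $\cT$, given by finite graded pairs, one can compute homomorphism groups, direct sum decompositions, cones, classes in $K_0(\cT)$, phases, and positions in tubes.
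\end{lemma}

\begin{proof}
The first three are finite constructions. Fix graded pairs $T_1,\ldots,T_{10}$ which correspond to the line bundles in the canonical tilting bundle. Since $X[2]\cong\sigma^6X$, the degrees occurring in $X$ bound the range of $j$ with $\Hom(T_i,X[j])\neq0$. So we can compute the numbers $\langle T_i,X\rangle$, and they determine the class of $X$.

For $X$ indecomposable the class determines $\phi(X)$ modulo $2$. Moreover, $0<\phi(X)+j<2$ whenever some $\Hom(T_i,X[j])$ is nonzero. We record a phase by its integer part and a ray in $\mathbb Z^2$; then phases can be compared.

Auslander-Reiten sequences are computed from the formula for the translation in \cite{rs-art} and the test in \cite[Section 5]{source}. They allow us to move through the tube of $X$ and to find its mouth.
\end{proof}

\begin{lemma}\label{translate}
From $F\in\cA(\cS(\Lambda))$ one can compute a morphism $g$ in $\cT$ such that $\chi_N(F)=\beta(g)$ whenever $\beta$ is a basic profile with phase in $I=[1,\sigma(1))$ and $N$ is the corresponding basic pair.
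\end{lemma}

\begin{proof}
Functors are given by presentations. Their homomorphism groups, kernels and cokernels can be computed, since $\cS(\Lambda)$ has computable cokernels. So the filtrations in Lemmas~\ref{remove} and~\ref{narrow} can be found by exhaustive search.

The equivalence in Theorem~\ref{sch} is isomorphic to $\Hom(Y,-)$, where $Y$ is the fixed object which corresponds to $R$. Hence it is computable, and its inverse is computed by search. Following \eqref{chain}, we obtain a morphism $h$ in $\cT$ with $\chi_N(F)=\sum_j\beta(\sigma^jh)$, see \eqref{push}. A term can be nonzero only if the source of $\sigma^jh$ has a summand with phase in $[0,\sigma(1)]$. Let $g$ be the direct sum of these finitely many morphisms $\sigma^jh$.
\end{proof}

The two basic pairs which belong to $\NN^2$ are finite, and their vectors are computed directly. The following proposition therefore completes the proof of decidability.

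\begin{proposition}
Let morphisms $g_1,\ldots,g_r$ in $\cT$ and a number $m$ be given. One can compute the set of vectors $(\min\{\beta(g_l),m\})_l$, both where $\beta$ runs through the profiles $\chi_M$ of the indecomposables with phase in $I$, and where $\beta$ runs through the other basic profiles with phase in $I$.
\end{proposition}

\begin{proof}
Write $h(E,M)=\dim\Hom(E,M)$. If $g:X\to Y$ has cone $C$, then the long exact sequence gives
$$\chi_M(g)=h(Y,M)-h(C,M)+h(X[1],M)-h(Y[1],M)+\cdots.$$
For $\phi(M)\in I$, the terms vanish from a computable point on. So we can compute a finite set $\mathcal E$ of indecomposables, and express each $\chi_M(g_l)$ as a fixed integral combination of the numbers $h(E,M)$, $E\in\mathcal E$. We include in $\mathcal E$ the summands of the sources and targets of the $g_l$.

Call the end points of $I$ and the phases $\phi(E)$, $\phi(E)+1$ for $E\in\mathcal E$ {\it critical.} A tube of critical phase is {\it special} if it has rank greater than $1$, or contains $E$ or $E[1]$ for some $E\in\mathcal E$. There are finitely many special tubes. They can be found by Lemma~\ref{compute} and a search, since each phase has exactly three tubes of rank greater than $1$. If $M$ is not in a special tube, then (T1) and (T2) give
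\begin{equation}\label{linear}
h(E,M)=\begin{cases}\langle E,M\rangle&\text{if }\phi(E)<\phi(M)<\phi(E)+1,\\0&\text{otherwise.}\end{cases}
\end{equation}
We show that the set of vectors $(h(E,M))_{E\in\mathcal E}$ has a computable definition in Presburger arithmetic. There are three cases.

a) The phase of $M$ lies strictly between two consecutive critical phases. By \eqref{linear}, the vector is a linear function of the class $v$ of $M$. By (T4), the classes which occur are those with $\langle v,v\rangle\leq1$ and with $Z(v)$ in an open sector bounded by rational rays. The Euler form is positive semidefinite, so the first condition defines a finite union of cosets of its radical.

b) The phase of $M$ is a given critical phase, but its tube is not special. Again \eqref{linear} applies. The class of $M$ is $d$ times the sum of the classes of the simple objects in the tube of rank $6$ of this phase. Here $d$ ranges over the positive multiples of the degrees of the closed points with nonspecial tubes. We know the degrees $\dim\End S$ of the special points, and the number of closed points of $\mathbb P^1_k$ of each degree. So we can test whether a given $d$ occurs, and every $d$ greater than the degrees of the special points does.

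c) The object $M=S^{(\ell)}$ lies in a special tube and has a given socle $S$. If $E$ lies in this tube, then $h(E,M)$ is constant once $\ell$ is at least the length of $E$. If $E[1]$ lies in this tube, then $h(E,M)=h(M,\tau E[1])$ depends only on the top of $M$ once $\ell$ is at least the length of $E[1]$. For all other $E$, formula \eqref{linear} holds. So beyond a computable bound, the vector is an affine linear function of $\ell$ on each residue class modulo $6$. Its coefficients are read off from finitely many objects.

Presburger arithmetic is decidable, so we can test for each element of $\{0,\ldots,m\}^r$ whether it arises from some $\chi_M$.

It remains to treat the other basic profiles. The value $\gamma_w(g_l)$ is computable from the position of $w$ relative to the critical phases. If $\gamma_w(g_l)=0$, then $U_w^+(g_l)$ is a subobject of the part of phase $w$ of the target of $g_l$, and $U_w^-(g_l)$ is a quotient of the part of phase $w-1$ of the source. Hence $\pi_S(g_l)=\alpha_S(g_l)=\gamma_w(g_l)$ unless $S$ lies in a special tube. For the finitely many remaining $S$, we compute $U_w^\pm(g_l)$ by forming cones and count composition factors.
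\end{proof}

\section{Pairs over rings of length at least 7.}\label{sec-seven}

We finish the proof of Theorem~\ref{main} by showing that both theories are undecidable for $n\geq7$. The pairs we use are obtained from Birkhoff's family, in the manner of \cite{rs-wild}.

\begin{example}[An operator and a subspace]\label{family}
Let $V$ be a $k$-space with a subspace $V'$ and an endomorphism $T$. Choose a free $\Lambda/t^7$-module $L$ with $L/tL=V$ and a lifting $\tilde T$ of $T$. Let $L'\subset L$ be the preimage of $V'$, and put
\begin{align*}
B&=L'\oplus L/t^4L\oplus L/t^2L,\\
A&=\{(t^3u,\;tu+t^2v,\;u+t\tilde Tv):u,v\in L\}.
\end{align*}
Write $B[t^i]$ for the kernel of $t^i$. Consider the definable submodules
\begin{align*}
N'&=t^3B\cap B[t^2]=t^5L\oplus t^3L/t^4L\oplus0,\\
N&=\{b\in B:tb\in N'\}=t^4L\oplus t^2L/t^4L\oplus tL/t^2L.
\end{align*}
Then $N/N'=V^3$. A submodule $C$ of $B$ has the {\it trace} $((C\cap N)+N')/N'$ in $V^3$. The traces of $t^3B$, of $t^2B\cap B[t^2]$ and of $B[t]$ are the three coordinate axes. The trace of $tA$ is the diagonal, which identifies these axes. The trace of $A\cap B[t^2]$ is $\{(0,v,Tv):v\in V\}$, and the trace of $t^4B$ is $V'\oplus0\oplus0$. So fixed formulas interpret $(V,V',T)$ in $(A\subset B)$. The pair is finite if $V$ is.
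\end{example}

Given endomorphisms $X_1,\ldots,X_r$ of a $k$-space $W$, let $V=W^r$, let $V'$ be the first summand, and put
$$T(w_1,\ldots,w_r)=(X_1w_r,\;w_1+X_2w_r,\;\ldots,\;w_{r-1}+X_rw_r).$$
Identify $V'$ with $W$. The maps $X_i$ are then defined by the equation $T^rw=\sum_iT^{i-1}X_iw$ for $w\in V'$. So we can compute from $r$ formulas which interpret $(W,X_1,\ldots,X_r)$ in the pair of Example~\ref{family}.

Now consider an implication in the language of semigroups, in $r$ variables, with finitely many equations as premises and one equation as conclusion. Form the following sentence: If our formulas define a set with $r$ self-maps which satisfy the premises, then these maps satisfy the conclusion.

A semigroup acts faithfully on its unital semigroup algebra over $k$. Hence the sentence holds in all pairs if and only if the implication holds in all semigroups. Likewise it holds in all finite pairs if and only if the implication holds in all finite semigroups. The first problem is undecidable by Post \cite{post}, and the second by Gurevich \cite{gurevich}. This proves Theorem~\ref{main}.\qed

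\begin{remark}
For $V'=0$, the pair in Example~\ref{family} is annihilated by $t^6$. The sentence which says that $T$, if defined and injective, is surjective holds in all finite pairs. It fails for $V=k[T]$. So for $p^6$-bounded groups, the two decidable theories in Theorem~\ref{main} are different.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ahk} L.~Angeleri H\"ugel and D.~Kussin, \textit{Tilting and cotilting modules over concealed canonical algebras,} Math.~Z.\ \textbf{285} (2017), 821--850.

\bibitem{as} M.~Auslander and S.~O.~Smal\o, \textit{Almost split sequences in subcategories,} J.~Algebra \textbf{69} (1981), 426--454.

\bibitem{baur} W.~Baur, \textit{Undecidability of the theory of abelian groups with a subgroup,} Proc.~Amer.~Math.~Soc.\ \textbf{55} (1976), 125--128.

\bibitem{birkhoff} G.~Birkhoff, \textit{Subgroups of abelian groups,} Proc.~London Math.~Soc.\ (2) \textbf{38} (1934), 385--401.

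\bibitem{chen} X.-W.~Chen, \textit{The stable monomorphism category of a Frobenius category,} Math.~Res.~Lett.\ \textbf{18} (2011), 125--137.

\bibitem{gl} W.~Geigle and H.~Lenzing, \textit{A class of weighted projective curves arising in representation theory of finite dimensional algebras,} Springer LNM \textbf{1273} (1987), 265--297.

\bibitem{gregory} L.~Gregory, \textit{Decidability of theories of modules over tubular algebras,} Proc.~London Math.~Soc.\ (3) \textbf{123} (2021), 460--497.

\bibitem{gurevich} Yu.~Gurevich, \textit{The word problem for certain classes of semigroups,} Algebra i Logika \textbf{5} (1966), no.~5, 25--35.

\bibitem{hp} R.~Harland and M.~Prest, \textit{Modules with irrational slope over tubular algebras,} Proc.~London Math.~Soc.\ (3) \textbf{110} (2015), 695--720.

\bibitem{kussin} D.~Kussin, \textit{Noncommutative curves of genus zero: related to finite dimensional algebras,} Mem.~Amer.~Math.~Soc.\ \textbf{201} (2009), no.~942.

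\bibitem{klm} D.~Kussin, H.~Lenzing and H.~Meltzer, \textit{Nilpotent operators and weighted projective lines,} J.~reine angew.~Math.\ \textbf{685} (2013), 33--71.

\bibitem{lm} H.~Lenzing and H.~Meltzer, \textit{Sheaves on a weighted projective line of genus one, and representations of a tubular algebra,} CMS Conf.~Proc.\ \textbf{14} (1993), 313--337.

\bibitem{meltzer} H.~Meltzer, \textit{Exceptional sequences for canonical algebras,} Arch.~Math.\ \textbf{64} (1995), 304--312.

\bibitem{pastuszak} G.~Pastuszak, \textit{On Krull-Gabriel dimension and Galois coverings,} Adv.~Math.\ \textbf{349} (2019), 959--991.

\bibitem{post} E.~L.~Post, \textit{Recursive unsolvability of a problem of Thue,} J.~Symbolic Logic \textbf{12} (1947), 1--11.

\bibitem{prest} M.~Prest, \textit{Model Theory and Modules,} London Math.~Soc.\ Lecture Note Series \textbf{130}, 1988.

\bibitem{rr} I.~Reiten and C.~M.~Ringel, \textit{Infinite dimensional representations of canonical algebras,} Canad.~J.~Math.\ \textbf{58} (2006), 180--224.

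\bibitem{rs-wild} C.~M.~Ringel and M.~Schmidmeier, \textit{Submodule categories of wild representation type,} J.~Pure Appl.~Algebra \textbf{205} (2006), 412--422.

\bibitem{rs-art} C.~M.~Ringel and M.~Schmidmeier, \textit{The Auslander-Reiten translation in submodule categories,} Trans.~Amer.~Math.~Soc.\ \textbf{360} (2008), 691--716.

\bibitem{rs-inv} C.~M.~Ringel and M.~Schmidmeier, \textit{Invariant subspaces of nilpotent linear operators.~I,} J.~reine angew.~Math.\ \textbf{614} (2008), 1--52.

\bibitem{schlegel} K.~Schlegel, \textit{A solution to the Birkhoff problem,} preprint (2026), arXiv:2611.20099.

\bibitem{source} M.~Schmidmeier, \textit{Systems of submodules and a remark by M.~C.~R.~Butler,} arXiv:math/0507559.

\bibitem{szmielew} W.~Szmielew, \textit{Elementary properties of Abelian groups,} Fund.~Math.\ \textbf{41} (1955), 203--271.

\end{thebibliography}
\end{document}
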